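\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\wei}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lam}{Lam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Optimal range of weighted gradient estimates]{The optimal range of Sobolev estimates for singular-degenerate quasilinear equations}
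\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the conormal problem for quasilinear elliptic equations whose coefficients behave like $\operatorname{dist}(x,\partial\Omega)^\alpha$ with $\alpha>-1$. Dong, Phan, and Sire proved a weighted $W^1_p$ estimate for $p\ge2$ in Lipschitz domains with a small constant. We prove it in Reifenberg flat domains for all $p>p_0$, where $p_0<2$. For $\alpha\ge0$ we obtain $p_0=2K/(K+1)$ in every dimension, where $K$ is the ellipticity constant, and this range is optimal. For every $\alpha>-1$ we also characterize the vector fields for which the estimate holds for all $p\in(1,\infty)$. They are those that are nearly linear outside a set of scales of density zero.
\end{abstract}
\maketitle

\section{Introduction and problem setting}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set and $d(x)=\operatorname{dist}(x,\partial\Omega)$. This paper concerns the conormal problem
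\begin{equation}\label{main-eqn}
\left\{\begin{aligned}
\dv[\mu(x)\A(x,\nabla u)]&=\dv[\mu(x)\F]&&\text{in }\Omega,\\
\mu(x)\big(\A(x,\nabla u)-\F\big)\cdot\vec\nu&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The weight is
\begin{equation}\label{weight}
\mu(x)=m(x)\,d(x)^\alpha,\qquad \alpha\in(-1,\infty),
\end{equation}
with $m$ positive and continuous on $\overline\Omega$. The vector field $\A:\Omega\times\R^n\to\R^n$ is measurable in $x$, and for some $K>1$ and all $x,\xi,\eta$,
\begin{equation}\label{ellip}
\begin{gathered}
\A(x,0)=0,\\
|\xi-\eta|^2+|\A(x,\xi)-\A(x,\eta)|^2\le (K+K^{-1})\wei{\A(x,\xi)-\A(x,\eta),\xi-\eta}.
\end{gathered}
\end{equation}
Such a field is Lipschitz in $\xi$ with constant $K$ and strongly monotone with constant $K^{-1}$. Conversely, every Lipschitz, strongly monotone field vanishing at $\xi=0$ satisfies \eqref{ellip} for some $K$. When $\A=D_\xi f$, the inequality in \eqref{ellip} says exactly that $K^{-1}I\le D^2_\xi f\le KI$.

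\smallskip
Dong, Phan, and Sire \cite{DPS} proved that finite energy solutions satisfy
\begin{equation}\label{CZ}
\|\nabla u\|_{L_p(\Omega,\mu)}\le N\|\F\|_{L_p(\Omega,\mu)}
\end{equation}
when $p\ge2$, $\A$ has small mean oscillation in $x$, and $\partial\Omega$ is Lipschitz with a small constant. Our aim is to find the exponents for which \eqref{CZ} is true. We work in Reifenberg flat domains, and we give two answers.

The first concerns the class of all fields satisfying \eqref{ellip}. For $\alpha\ge0$, which includes every degenerate weight \eqref{weight} outside the $A_2$ class, the estimate holds throughout this class if and only if
\[
p>\frac{2K}{K+1}.
\]
Thus neither the dimension nor the order of degeneracy affects the range. For $-1<\alpha<0$ we prove \eqref{CZ} for $p>p_0$ with some $p_0<2$, but we do not determine the best $p_0$. The second answer concerns an individual field and covers all $\alpha>-1$. It is a necessary and sufficient condition on $\A$ for \eqref{CZ} to hold for every $p\in(1,\infty)$.

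\smallskip
For linear equations in a half space, all $p\in(1,\infty)$ and $\alpha>-1$ were treated in \cite{DP}. Reifenberg flat domains were considered in \cite{BW} without weights and in \cite{CMP} for certain $A_2$ weights. Unweighted nonlinear estimates slightly below the energy exponent go back to \cite{IS94,Lewis}. The number $2K/(K+1)$ is the critical exponent for planar equations with measurable coefficients \cite{AIS,AFS}. Johansson \cite{Jo} showed that below it, even planar equations independent of $x$ can have solutions of infinite energy.

The relation between this exponent and the norm of a Beurling--Ahlfors type operator is explained in \cite{IS01}. The planar norm, conjectured by Iwaniec, was recently determined in \cite{Beurling}, whose authors state that their proof extends to higher dimensions. We need a weighted version, which we prove in full in Proposition \ref{S-prop}. No novelty is claimed for its unweighted case.

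\smallskip
The full range $1<p<\infty$ was obtained in \cite{BDS} for asymptotically Uhlenbeck systems. The closest result to our characterization is due to Schikorra and Vincent \cite{SV}. They treat the unweighted Dirichlet problem in the plane, for continuous fields $A(\xi)$ of linear growth such that $A(t\xi)/t$ has a limit as $t\to\infty$. They show that \eqref{CZ}, with an additive constant, holds for all $p$ exactly when this limit is linear and nondegenerate. They do not assume monotonicity. Within the class \eqref{ellip}, our criterion requires no limit to exist, holds in every dimension, and allows dependence on $x$. See Remark \ref{additive} for a direct comparison.

\section{Functional spaces, definitions, and statements of main results}

We write $d\mu=\mu\,dx$ and $\Omega_\rho(x)=\Omega\cap B_\rho(x)$. Integrals and averages are taken with respect to $\mu$ unless another measure is shown. The norm of $L_p(\Omega,\mu)$ is $\|\cdot\|_p$, and $p'=p/(p-1)$. The space $W^1_p(\Omega,\mu)$ consists of the functions $u$ with $u,\nabla u\in L_p(\Omega,\mu)$.

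\begin{definition}
Let $1<q<\infty$. A function $u\in W^1_q(\Omega,\mu)$ is a weak solution of \eqref{main-eqn} if
\[
\int_\Omega\wei{\A(x,\nabla u)-\F,\nabla\varphi}\,d\mu=0\qquad\forall\,\varphi\in C_0^\infty(\R^n).
\]
For a weak solution in $\Omega_\rho(x_0)$, we require only that $\nabla u\in L_q(\Omega_\rho(x_0),\mu)$ and that this identity holds for $\varphi\in C_0^\infty(B_\rho(x_0))$.
\end{definition}

\begin{definition}
The pair $(\Omega,\mu)$ is $(\delta,R_0)$-flat if $|m(x)/m(y)-1|\le\delta$ whenever $|x-y|\le R_0$, and if for all $z\in\partial\Omega$ and $\rho\le R_0$ there is a unit vector $e$ with
\[
\{x\in B_\rho(z):(x-z)\cdot e>\delta\rho\}\subset\Omega_\rho(z)\subset\{x:(x-z)\cdot e>-\delta\rho\}.
\]
\end{definition}

The condition on $m$ always holds for small $R_0$, and our $\delta$ never depends on $R_0$. The domains and weights of \cite{DPS} are therefore included. As in \cite{DPS}, the assumption on the coefficients is
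\begin{equation}\label{BMO}
\fint_{\Omega_\rho(x_0)}\sup_{\xi\ne0}\frac{|\A(x,\xi)-\A_{\Omega_\rho(x_0)}(\xi)|}{|\xi|}\,d\mu(x)\le\delta
\qquad\forall\,x_0\in\overline\Omega,\ \rho\le R_0,
\end{equation}
where $\A_E(\xi)=\fint_E\A(x,\xi)\,d\mu(x)$. Conditions \eqref{weight} and \eqref{ellip} are assumed throughout. Our main result is the following.

\begin{theorem}\label{main}
There is $p_0=p_0(n,K,\alpha)\in(1,2)$, with
\[
p_0=\frac{2K}{K+1}\quad\text{when }\alpha\ge0,
\]
such that for $p_0<q\le p<\infty$ there is $\delta=\delta(n,K,\alpha,p,q)>0$ with the following properties. Suppose that $(\Omega,\mu)$ is $(\delta,R_0)$-flat, \eqref{BMO} holds, and $\F\in L_p(\Omega,\mu)^n$. Then every weak solution $u\in W^1_q(\Omega,\mu)$ of \eqref{main-eqn} belongs to $W^1_p(\Omega,\mu)$, and
\begin{equation}\label{main-est}
\|\nabla u\|_p+\Big\|u-\fint_\Omega u\Big\|_p\le N\|\F\|_p,
\end{equation}
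where $N=N(n,K,\alpha,p,q,R_0,\Omega,\mu)$. Such a solution exists and is unique up to a constant.

If $p<p_0'$, then \eqref{BMO} is not needed, and the solutions $u_1,u_2$ with data $\F_1,\F_2$ satisfy $\|\nabla u_1-\nabla u_2\|_p\le N\|\F_1-\F_2\|_p$.
\end{theorem}

For $\alpha\ge0$ this range cannot be enlarged, even to its endpoint. The field below is of the type used in \cite{Jo}.

\begin{theorem}\label{sharp}
Let $\A(\xi)=(\max\{K\xi_1,\xi_1/K\},\xi_2,\dots,\xi_n)$ and $1<p\le2K/(K+1)$. For any $\Omega$ and $\mu$, there is no $N$ such that \eqref{CZ} holds for all solutions $u\in C_0^\infty(\Omega)$ with bounded $\F$.
\end{theorem}

To go further for a given field, we measure its nonlinearity scale by scale.

\begin{definition}
For $A:\R^n\to\R^n$ satisfying \eqref{ellip} and $t,\ell>0$, let
\[
\beta_A(t)=\min_{M\in\R^{n\times n}}\max_{|\xi|\le t}\frac{|A(\xi)-M\xi|}{t},\qquad
\cN_\ell(A)=\sup_{s\in\R}\frac1\ell\int_s^{s+\ell}\beta_A(e^\tau)\,d\tau .
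\]
For a field depending on $x$, set $\cN_\ell(\A)=\esssup_{x\in\Omega}\cN_\ell(\A(x,\cdot))$.
\end{definition}

\begin{theorem}\label{sparse}
Let $1<q\le p<\infty$ and $\ell>0$. There are $\theta=\theta(n,K,\alpha,q)>0$ and $\delta=\delta(n,K,\alpha,p,q,\ell)>0$ with the following property. Suppose that $(\Omega,\mu)$ is $(\delta,R_0)$-flat, \eqref{BMO} holds, and $\cN_\ell(\A)\le\theta$. Then for each $\F\in L_p(\Omega,\mu)^n$, problem \eqref{main-eqn} has a weak solution in $W^1_p(\Omega,\mu)$. Every weak solution in $W^1_q(\Omega,\mu)$ satisfies \eqref{main-est}, with $N$ depending also on $\ell$.
\end{theorem}

For linear fields $\cN_\ell(\A)=0$, and uniqueness follows from \eqref{main-est}. We do not claim uniqueness for nonlinear fields when $p\le p_0$.

\begin{theorem}\label{iff}
Suppose that for every $\delta>0$ there is $R_0>0$ such that $(\Omega,\mu)$ is $(\delta,R_0)$-flat and \eqref{BMO} holds. Then the following are equivalent.
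\begin{itemize}
\item[(a)] For each $p\in(1,\infty)$ there is $N$ such that \eqref{CZ} holds for all weak solutions $u\in W^1_p(\Omega,\mu)$.
\item[(b)] $\cN_\ell(\A)\to0$ as $\ell\to\infty$.
\end{itemize}
In particular, a field that is positively homogeneous of degree one in $\xi$ satisfies \textup{(a)} if and only if it is linear in $\xi$ for a.e.\ $x$.
\end{theorem}

For example, $A(\xi)=(3+\sin\log\log(e+|\xi|))\xi$ satisfies (b), although $A(t\xi)/t$ has no limit as $t\to\infty$.

\smallskip
The proofs use a level set argument in the spirit of \cite{CP}. Below the energy exponent one cannot compare a solution with that of a frozen equation by testing. Instead, we transplant a blow-up sequence to a half space and study the limiting distribution of its gradients. The sign of $\alpha$ enters only through the log-concavity of $x_n^\alpha$ in Proposition \ref{S-prop}.

Section \ref{sec-prelim} collects weighted inequalities. Sections \ref{sec-lin} and \ref{sec-flat} treat linear and quasilinear equations in flat domains. Theorems \ref{main} and \ref{sparse} are proved in Section \ref{sec-global}, and Theorems \ref{sharp} and \ref{iff} in Section \ref{sec-opt}.

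\section{Weighted inequalities in Reifenberg flat domains}\label{sec-prelim}

In this section $(\Omega,\mu)$ is $(\delta_0,R_0)$-flat for a small $\delta_0=\delta_0(n,\alpha)$, and $\Omega$ may be unbounded. All radii are at most a small fixed multiple of $R_0$. We put $D=n+\max\{\alpha,0\}$.

\begin{lemma}\label{measure}
Let $x\in\overline\Omega$. The set $\Omega_\rho(x)$ contains a ball $B^*_\rho(x)$ of radius $\rho/16$ on which $d\ge\rho/16$. Moreover, with $\eta=\min\{1,1+\alpha\}/2$ and constants depending only on $n$ and $\alpha$,
\[
\mu(\Omega_\rho(x))\sim m(x)\rho^n(\rho+d(x))^\alpha,\qquad
\mu(\Omega_\rho(x)\cap\{d<t\rho\})\le Nt^\eta\mu(\Omega_\rho(x))\quad(0<t<1).
\]
\end{lemma}

\begin{proof}
If $d(x)\ge\rho/4$, center $B^*_\rho(x)$ at $x$. Otherwise center it at $z+\rho e/4$, where $z$ is a nearest boundary point and $e$ is the vector given by flatness at scale $\rho/2$. On this ball $d\sim\rho+d(x)$, which gives the lower bound for the measure.

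The other bounds are clear if $d(x)\ge2\rho$, so assume $d(x)<2\rho$. For $z\in\partial\Omega$, the set $\partial\Omega\cap B_s(z)$ lies in a slab of width $2\delta_0s$. If $\delta_0\le\tau<1$, it is therefore covered by $N(n)\tau^{1-n}$ balls of radius $\tau s$ centered on $\partial\Omega$. Fix $\tau$ with $N(n)\le\tau^{-\eta}$ and iterate. This gives $|\Omega_\rho(x)\cap\{d<t\rho\}|\le Nt^{1-\eta}\rho^n$. Summing over dyadic layers, we find
\[
\mu(\Omega_\rho(x)\cap\{d<t\rho\})\le Nm(x)t^{1+\alpha-\eta}\rho^{n+\alpha}.
\]
Both remaining bounds follow, since $1+\alpha-\eta\ge\eta$.
\end{proof}

In particular, $\mu(\Omega_\rho(x))\le N(\rho/s)^D\mu(\Omega_s(x))$ for $s\le\rho$. The uncentered maximal operator $\cM$ over the sets $\Omega_\rho(x)$ thus satisfies
\begin{equation}\label{weak}
\mu(\{\cM f>\lambda\})\le\frac N\lambda\int_{\{|f|>\lambda/2\}}|f|.
\end{equation}
The next lemma adapts the usual pointwise approach to Sobolev functions and Lipschitz truncation; see \cite{Haj,Lewis}. It also holds in $\R^n$ with a constant weight.

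\begin{lemma}\label{poincare}
Let $u\in W^1_{1,\mathrm{loc}}(\Omega)$, $g=|\nabla u|$, and $x_0\in\overline\Omega$.
\begin{itemize}
\item[(i)] Let $1\le t\le t_1<\infty$ with $1/t-1/t_1<1/D$, and let $c$ be the Lebesgue mean of $u$ on $B^*_\rho(x_0)$. Then
\[
\Big(\fint_{\Omega_\rho(x_0)}|u-c|^{t_1}\Big)^{1/t_1}\le N\rho\Big(\fint_{\Omega_{3\rho}(x_0)}g^t\Big)^{1/t}.
\]
\item[(ii)] For $\lambda>0$ there are a set $Z\subset\Omega_\rho(x_0)$ and an $N\lambda$-Lipschitz function $u_\lambda$ on $\R^n$ such that $u_\lambda=u$ and $g\le\lambda$ a.e.\ in $\Omega_\rho(x_0)\setminus Z$, and for $t\ge1$,
\[
\int_Z(\lambda+g)^t\le N\int_{\Omega_{5\rho}(x_0)\cap\{g>\lambda/2\}}g^t .
\]
\item[(iii)] If $\Omega$ is bounded and connected and $\lambda\ge\|g\|_1$, then \textup{(ii)} holds with both sets $\Omega_\rho(x_0)$ and $\Omega_{5\rho}(x_0)$ replaced by $\Omega$. Also, $\|u-\fint_\Omega u\|_t\le N\|g\|_t$ for $t>1$.
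\end{itemize}
The constants depend on $n,\alpha$ and the exponents, and in \textup{(iii)} also on $\Omega,\mu,R_0$.
\end{lemma}

\begin{proof}
Let $u_s(x)$ be the Lebesgue mean of $u$ on $B^*_s(x)$. Suppose that $|x-y|\le s$ and $s/2\le s'\le s$, and let $Q\subset B_{2s}(x)$ be the convex hull of $B^*_s(x)\cup B^*_{s'}(y)$. We claim that $Q\subset\Omega$ and $d\sim s+d(x)$ on $Q$.

This is clear if $d(x)\ge4s$. Otherwise use flatness at scale $10s$ at a boundary point $z$ nearest to $x$. All points $w$ of the two balls satisfy $(w-z)\cdot e\ge s/32-10\delta_0s$, and so do all points of $Q$. Hence $s/64\le d\le6s$ on $Q$ for small $\delta_0$, as claimed.

The ordinary Poincar\'e inequality in $Q$ and Lemma \ref{measure} give
\[
|u_s(x)-u_{s'}(y)|\le Ns\fint_{\Omega_{2s}(x)}g .
\]
For a.e.\ $x\in\Omega_\rho(x_0)$, telescoping yields
\[
|u(x)-c|\le N\rho\sum_{i\ge0}2^{-i}\fint_{\Omega_{2^{1-i}\rho}(x)}g .
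\]
By doubling, the $i$th averaging operator has norm at most $N2^{iD(1/t-1/t_1)}$ between the normalized spaces $L_t$ and $L_{t_1}$. This proves (i).

Telescoping also gives $|u(x)-u(y)|\le N|x-y|(h(x)+h(y))$ for a.e.\ $x,y\in\Omega_\rho(x_0)$, where $h=\cM(g1_{\Omega_{5\rho}(x_0)})$. Take $Z=\{h>\lambda\}\cap\Omega_\rho(x_0)$, extend $u$ from its complement as a Lipschitz function, and use \eqref{weak}. This proves (ii).

For (iii), fix an admissible radius $s$. All the balls $B^*_s(x)$ lie in one smooth connected subdomain compactly contained in $\Omega$. Hence $|u_s(x)-u_s(y)|\le N\|g\|_1$ for all $x,y$. The pointwise inequality therefore holds throughout $\Omega$ with $h=\cM g+\|g\|_1$, and both assertions follow.
\end{proof}

Truncation and mollification now show that functions with gradient in $L_t$, $t>1$, are admissible test functions when the flux is in $L_{t'}$. This is also true globally in a half space. Indeed, if $\chi$ is a cutoff and $c_R$ is the constant in (i), the gradients of $\chi(x/R)(u-c_R)$ converge weakly to $\nabla u$.

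We end with an unweighted criterion for strong convergence.

\begin{lemma}\label{strong}
Let $\mathbb B$ satisfy \eqref{ellip} with a constant $K_1$. Suppose that $u_j\rightharpoonup v$ in $W^1_q(B_{10\rho})$, $q>1$, and $\dv\mathbb B(x,\nabla u_j)=\dv G_j$, where $G_j$ converges in $L_1(B_{10\rho})$. For $\lambda>0$ put
\[
\tau=\limsup_j\fint_{B_{10\rho}}|\nabla u_j|1_{\{|\nabla u_j|>\lambda/2\}}\,dx .
\]
Then $\limsup_j\fint_{B_\rho}|\nabla u_j-\nabla v|\,dx\le N(n,K_1)(\tau+\sqrt{\lambda\tau})$.
\end{lemma}

\begin{proof}
Pass to a subsequence realizing the last upper limit. Let $w_j$ be the truncation of $u_j$ at level $\lambda$ in $B_{2\rho}$. After subtracting constants, we may assume that $w_j$ converges uniformly there. We have $|\nabla w_j|\le N\lambda$ and $\fint_{B_{2\rho}}|\nabla u_j-\nabla w_j|\,dx\le N\tau+o(1)$.

Test the difference of the $i$th and $j$th equations with $\chi(w_i-w_j)$, where $\chi$ is a cutoff equal to one on $B_\rho$. The terms containing $\nabla\chi$ or $G_i-G_j$ tend to zero. Replacing $\nabla u_i,\nabla u_j$ by $\nabla w_i,\nabla w_j$ in the remaining term costs $N\lambda\tau+o(1)$. By monotonicity,
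\[
\limsup_{i,j}\fint_{B_\rho}|\nabla w_i-\nabla w_j|^2\,dx\le N\lambda\tau .
\]
Return to $u_i-u_j$ by the triangle inequality, and let $i\to\infty$ using weak lower semicontinuity.
\end{proof}

\section{Sharp \texorpdfstring{$L_p$}{Lp} estimates of linear equations in flat domains}\label{sec-lin}

A \emph{model} $(H,\mu)$ is either a half space with $\mu=c\,d^\alpha$, or $\R^n$ with a constant weight. Let $\ba(x)$ be a bounded, uniformly elliptic matrix on $H$. For $\F\in L_2(H,\mu)^n$, let $T_\ba\F=\nabla u$ be the finite energy solution of
\begin{equation}\label{linear}
\dv(\mu\,\ba\nabla u)=\dv(\mu\F)
\end{equation}
with the conormal condition. The adjoint of $T_\ba$ is $T_{\ba^T}$. The operator $P=T_I$ is the orthogonal projection onto gradients, and $S=I-2P$ is a self-adjoint isometry of $L_2(H,\mu)^n$. The main result of this section is the following.

\begin{proposition}\label{S-prop}
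Let $\alpha\ge0$ and $1<p<\infty$. In every model, $\|S\|_{L_p\to L_p}\le\max\{p,p'\}-1$.
\end{proposition}

The proof uses the function $\Upsilon$ below, associated with Burkholder and \v Sver\'ak (see \cite{BM}), together with an obstacle decomposition of Brezis--Strauss type \cite{BrS}. See \cite{BSdec} for the recent use of that decomposition in weak type bounds for the Beurling--Ahlfors transform, and \cite{Beurling} for the unweighted planar result.

\begin{proof}
By duality we may take $1<p<2$. We first replace $(H,\mu)$ by $(\R^n,e^{-V})$, where $V=V(x_n)$ is smooth and convex with $V'$ and $V''$ bounded.

\smallskip\noindent\emph{Step 1: the decomposition.} For a vector field $w$, put
\[
\cL_1w=-\nabla\big(\mu^{-1}\dv(\mu w)\big),\qquad
(\cL_2w)_i=-\mu^{-1}\sum_{l}\partial_l\big[\mu(\partial_lw_i-\partial_iw_l)\big].
\]
Then
\[
\cL w:=\cL_1w+\cL_2w=-\Delta w+(\nabla V\cdot\nabla)w+(D^2V)w .
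\]
This operator is self-adjoint and nonnegative with domain $W^2_2(\R^n,\mu)^n$. Its kernel is trivial because $\mu(\R^n)=\infty$. The field $\cL_1w$ is a gradient and $\cL_2w$ is orthogonal to all gradients, so $S\cL w=\cL_2w-\cL_1w$. Consequently,
\begin{equation}\label{locality}
\cL w=S\cL w=0\quad\text{a.e.\ on }\{w=0\}.
\end{equation}
For $\eta>0$, the map $z_\eta(w)=w/\max\{|w|,\eta\}$ is Lipschitz and monotone. Integration by parts and $D^2V\ge0$ give
\begin{equation}\label{kato}
\int\wei{\cL w,z_\eta(w)}\ge0 .
\end{equation}

Fix $f\in C_0^\infty(\R^n)^n$ and $\epsilon>0$. By the Minty--Browder theorem we can solve $\cL w+\epsilon w+z_\eta(w)=f$. The three terms on the left have nonnegative pairwise inner products, so each has $L_2$ norm at most $\|f\|_2$. Letting $\eta\to0$ along a subsequence, we obtain $w\in W^2_2(\R^n,\mu)^n$ and $z\in L_2(\R^n,\mu)^n$ with
\[
\cL w+\epsilon w+z=f,\qquad |z|\le1,\qquad z=w/|w|\ \text{ on }E=\{w\ne0\}.
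\]
In particular $\mu(E)<\infty$. Applying \eqref{kato} to this $w$ and letting $\eta\to0$, we get $\int_E\wei{\cL w,z}\ge0$. Therefore
\begin{equation}\label{mass}
\int_E|f|\ge\int_E\wei{f,z}\ge\int_E(1+\epsilon|w|).
\end{equation}
As $\epsilon\to0$, the fields $\epsilon w$ are bounded in $L_2$ and $\cL(\epsilon w)\to0$. Hence $\epsilon w\rightharpoonup0$. Testing the equation with $\epsilon w$ then gives $\|\epsilon w\|_2^2\le\int\wei{f,\epsilon w}\to0$.

\smallskip\noindent\emph{Step 2: the inequality.} For $a,b\ge0$, let
\[
\Upsilon(a,b)=\begin{cases}a^2-b^2,&a+b\le1,\\ 1-2b,&a+b>1.\end{cases}
\]
We have $\Upsilon\le1-2b$ everywhere, and $\Upsilon\le a^2-b^2$ when $b\le1$. Put $y=z+\epsilon w$. By \eqref{locality}, outside $E$ we have $f=y$, $Sf=Sy$, and $|f|\le1$. Using $\|Sy\|_2=\|y\|_2$ and \eqref{mass}, we obtain
\begin{align*}
\int\Upsilon(|Sf|,|f|)&\le\int_{E^c}(|Sy|^2-|y|^2)+\int_E(1-2|f|)\\
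&\le\int_E\big[(1+\epsilon|w|)^2+1-2(1+\epsilon|w|)\big]=\|\epsilon w\|_2^2 .
\end{align*}
Thus $\int\Upsilon(|Sf|,|f|)\le0$. Apply this to $f/t$ and integrate in $t$, using
\[
\int_0^\infty t^{p-1}\Upsilon(a/t,b/t)\,dt=\frac{2}{p(2-p)}\Big(a-\frac b{p-1}\Big)(a+b)^{p-1}.
\]
The order of integration can be exchanged because $\Upsilon\ge-\min\{b^2,2b\}$. Burkholder's elementary inequality \cite{Burk},
\[
a^p-\frac{b^p}{(p-1)^p}\le p^{2-p}\Big(a-\frac b{p-1}\Big)(a+b)^{p-1},
\]
now gives $\|Sf\|_p\le(p-1)^{-1}\|f\|_p$. The choice $V=0$ covers the model $H=\R^n$.

\smallskip\noindent\emph{Step 3: the half space.} Since $\alpha\ge0$, the weights
\[
\mu_j(x)=\big(j^{-1}\log(1+e^{jx_n})\big)^\alpha(1+e^{-jx_n})^{-1}
\]
are of the form just considered. They converge to $x_n^\alpha1_{\{x_n>0\}}$ in $L_{1,\mathrm{loc}}(\R^n)$ and locally uniformly in $\R^n_+$. Let $f\in C_0^\infty(\R^n_+)^n$. The corresponding projections $P_jf$ are bounded in $L_2(\mu_j)$, so a subsequence converges weakly, locally in $\R^n_+$, to a gradient in $L_2(\R^n_+,x_n^\alpha)$. By the Cauchy--Schwarz inequality, the weak formulation passes to the limit for every test function in $C_0^\infty(\R^n)$. The limit is therefore $Pf$, and lower semicontinuity finishes the proof.
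\end{proof}

For the rest of the paper, $p_0$ is the number in the next lemma.

\begin{lemma}\label{T-lemma}
Let $\alpha>-1$. In every model the following hold.
\begin{itemize}
\item[(i)] If $\ba$ is constant, then $T_\ba$ is bounded on $L_t$ for $1<t<\infty$.
\item[(ii)] There is $p_0\in(1,2)$, equal to $2K/(K+1)$ if $\alpha\ge0$, such that $T_\ba$ is bounded on $L_t$ for $p_0<t<p_0'$ whenever $\ba(x)\xi$ satisfies \eqref{ellip}.
\end{itemize}
The bounds depend only on $n,\alpha,t$ and the ellipticity constants.
\end{lemma}

\begin{proof}
Part (i) is classical in $\R^n$; for the half space see \cite{DP}. It also follows from \cite[Theorem 4.2]{DPS}. For fields independent of $x$ and $t\ge2$, that theorem states that finite energy solutions satisfy
\[
\|\nabla u\|_{L_t(D_1^+,\mu)}\le N\|\nabla u\|_{L_2(D_2^+,\mu)}+N\|\F\|_{L_t(D_2^+,\mu)},\qquad D_\rho^+=\{|x'|<\rho,\ 0<x_n<\rho\}.
\]
Rescale, let the radius tend to infinity, and use duality for $t<2$.

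For (ii), let $k=(K-1)/(K+1)$. Condition \eqref{ellip} says that $\mathbf k=(\ba-I)(\ba+I)^{-1}$ has norm at most $k$. Let $\xi=T_\ba\F$, $\sigma=\ba\xi-\F$, and $f=\sigma-\xi$. Then $Sf=\sigma+\xi$, whence
\[
(I-\mathbf kS)f=(\mathbf k-I)\F,\qquad 2\xi=Sf-f .
\]
If $k\|S\|_{L_t\to L_t}<1$, the Neumann series converges in both $L_2$ and $L_t$. For $\alpha\ge0$, Proposition \ref{S-prop} gives this condition for $1+k<t<1+1/k$. For $\alpha<0$, it holds for $t$ near $2$ by (i) and the Riesz--Thorin theorem.
\end{proof}

We now localize. Until the end of Section \ref{sec-flat}, assume that $0\in\overline H$, write $H_\rho=H\cap B_\rho$, and normalize $\mu(H_4)=1$. Norms are taken over $H_4$. Put
\[
\zeta(x)=(4-|x|)_+,\qquad \phi_{q,s}(t)=\min\{t^q,t^s\}.
\]
For $f\ge0$, $\gamma\ge0$, and $0<\vartheta\le1/2$, Fubini's theorem and doubling give
\begin{equation}\label{whitney}
\int_{H_4}\zeta(x)^\gamma\Big(\fint_{H_{\vartheta\zeta(x)}(x)}f\Big)d\mu(x)\sim\int_{H_4}f\zeta^\gamma .
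\end{equation}

\begin{lemma}\label{local-lin}
Let $1<q<2<s$, and suppose that $T_\ba$ is bounded on $L_q$ and $L_s$. Let $u$ solve \eqref{linear} in $H_4$ with $g=|\nabla u|$ and $\F$ in $L_q$. Then for $\phi=\phi_{q,s}$ and $\gamma=sD$,
\[
\int\phi(g)\zeta^\gamma\le N\int\phi(|\F|)\zeta^\gamma+N(\|g\|_q+\|\F\|_q)^s ,
\]
where $N$ depends only on $n,\alpha,q,s$ and the bounds for $\ba$ and $T_\ba$.
\end{lemma}

\begin{proof}
First let $v$ solve the homogeneous equation in $H_{6\rho}(x)$ with $\nabla v\in L_t$. Suppose that $q\le t\le t_1\le s$ and $1/t-1/t_1\le1/(2D)$. Take a cutoff $\chi\in C_0^\infty(B_{2\rho}(x))$ equal to one on $B_\rho(x)$. For $G\in C_0^\infty(H)^n$, let $\nabla\psi=T_{\ba^T}G$. Testing the two equations gives, for any constants $c$ and $c'$,
\[
\int\wei{G,\nabla(\chi(v-c))}=\int(v-c)\wei{\ba\nabla\chi,\nabla\psi}-\int(\psi-c')\wei{\ba\nabla v,\nabla\chi}.
\]
Apply Lemma \ref{poincare}(i) to $v$ with exponents $(t,t_1)$ and to $\psi$ with exponents $(t_1',t')$. Since $T_{\ba^T}$ is bounded on $L_{t_1'}$, we obtain
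\[
\Big(\fint_{H_\rho(x)}|\nabla v|^{t_1}\Big)^{1/t_1}\le N\Big(\fint_{H_{6\rho}(x)}|\nabla v|^t\Big)^{1/t}.
\]
Finitely many steps lead from $q$ to $s$, with $6$ replaced by a constant $\Gamma$.

Now write $\nabla u=T_\ba(\F1_{H_{\Gamma\rho}(x)})+\nabla v$. Split $\F$ according as $|\F|>1$ or $|\F|\le1$, and use the $L_q$ and $L_s$ bounds respectively. Together with the estimate for $v$, this yields
\[
\fint_{H_\rho(x)}\phi(g)\le N\fint_{H_{\Gamma\rho}(x)}\phi(|\F|)+N\Big(\fint_{H_{\Gamma\rho}(x)}(g^q+|\F|^q)\Big)^{s/q}.
\]
Take $\rho=\zeta(x)/(2\Gamma)$, so that $\mu(H_\rho(x))\ge\zeta(x)^D/N$, and apply \eqref{whitney}.
\end{proof}

\section{Boundary estimates of quasilinear equations in flat domains}\label{sec-flat}

The main result of this section describes sequences of solutions whose data tend to zero.

\begin{proposition}\label{model}
Let $1<r<2<s<\infty$. Let $u_j$ be weak solutions in $H_4$ with fields $\A_j$ satisfying \eqref{ellip} and data $\F_j$. Suppose that $g_j=|\nabla u_j|$ satisfies $\|g_j\|_r\le3$, and that $\|\F_j\|_q\to0$ for all $q<r$. Assume one of the following:
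\begin{itemize}
\item[(A)] $r>p_0$ and $s<p_0'$;
\item[(B)] $r>p_0$, and $\A_j=A$ is independent of $x$ and $j$;
\item[(C)] $\A_j=A$ is independent of $x$ and $j$, and $\cN_\ell(A)\le\theta$ for some $\ell$, where $\theta=\theta(n,K,\alpha,r)>0$ is small.
\end{itemize}
Then, with $N_0=N_0(n,K,\alpha,r,s)$,
\[
\limsup_j\int_{H_1}(g_j-\Lambda)_+\le N_0\Lambda^{1-s}\qquad\forall\,\Lambda\ge1 .
\]
\end{proposition}

We may pass to subsequences. For a given $\gamma$, the image of the measure $\zeta^\gamma\mu$ under $g_j$ then converges weakly to a measure $\pi$ on $[0,\infty)$ with $\int t^r\,d\pi<\infty$. Integrals of continuous functions of growth $O(t^q)$, $q<r$, pass to the limit. The main point in case (C) is to show that $\pi$ has a finite second moment. We begin with a truncation estimate of Lewis type \cite{Lewis}.

\begin{lemma}\label{lewis}
For $\gamma=3D$ and all $\lambda>0$,
\[
\int\min\{t^2,\lambda t\}\,d\pi\le N\lambda\int_{\{t\ge\lambda/2\}}t\,d\pi+N,\qquad N=N(n,K,\alpha).
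\]
\end{lemma}

\begin{proof}
Drop the index $j$, and omit the center $x$ from the balls. Let $u_\lambda$ and $Z$ be given by Lemma \ref{poincare}(ii) in $H_{6\rho}$. Let $c$ be the mean of $u_\lambda$ on $B^*_{2\rho}$, so that $|u_\lambda-c|\le N\lambda\rho$ in $H_{2\rho}$. Test the equation with $\chi^2(u_\lambda-c)$, where $\chi\in C_0^\infty(B_{2\rho})$ equals one on $B_\rho$. By \eqref{ellip} and Young's inequality,
\[
\int_{H_\rho\setminus Z}g^2\le\frac N{\rho^2}\int_{H_{2\rho}}|u_\lambda-c|^2+N\lambda\int_Zg+N\lambda\int_{H_{2\rho}}|\F| .
\]
Lemma \ref{poincare}(i), with $t<t_1=2$, and interpolation give
\[
\rho^{-2}\fint_{H_{2\rho}}|u_\lambda-c|^2\le\epsilon\fint_{H_{6\rho}}|\nabla u_\lambda|^2+N_\epsilon\Big(\fint_{H_{6\rho}}|\nabla u_\lambda|\Big)^2 .
\]
Combining these with Lemma \ref{poincare}(ii), we obtain
\[
\fint_{H_\rho}\min\{g^2,\lambda g\}\le N\epsilon\fint_{H_{30\rho}}\min\{g^2,\lambda g\}
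+N\lambda\fint_{H_{30\rho}}\big(g1_{\{g>\lambda/2\}}+|\F|\big)+N_\epsilon\Big(\fint_{H_{30\rho}}g\Big)^2 .
\]
Take $\rho=\zeta(x)/60$, apply \eqref{whitney}, absorb the first term on the right, and let $j\to\infty$.
\end{proof}

\begin{lemma}\label{moment}
In case \textup{(C)}, with $\gamma=3D$, we have $\int t^2\,d\pi\le N(n,K,\alpha)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lewis} with $\lambda\to\infty$, it suffices to prove that the integral is finite. Suppose it is not. Put $q=(1+r)/2$, $\phi=\phi_{q,3}$, and $\psi=\phi_{q,2}$. The function $\Psi(\lambda)=\int\psi(t/\lambda)\,d\pi$ satisfies
\begin{equation}\label{Psi}
\lim_{\lambda\to\infty}\lambda^2\Psi(\lambda)=\infty,\qquad
\Psi(\lambda)\le L^2\Psi(L\lambda)\quad(L\ge1),\qquad
\Psi(\lambda)\le\lambda^{-r}\int t^r\,d\pi .
\end{equation}
Lemma \ref{lewis} gives
\begin{equation}\label{low}
\Psi(\lambda)\le N\int\phi(t/\lambda)\,d\pi+N\lambda^{-2}.
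\end{equation}

Let $L\ge2K$, to be fixed below. Call $\lambda\ge1$ \emph{good} if $\beta_A(L\lambda)\le L^{-2}$. For such $\lambda$ there is a matrix $M$ with $|A(\xi)-M\xi|\le\lambda/L$ for $|\xi|\le L\lambda$. Evaluating on $|\xi|=L\lambda$ shows that $|M|\le2K$ and $\wei{M\xi,\xi}\ge|\xi|^2/(2K)$. Considering $|\xi|\le L\lambda$ and $|\xi|>L\lambda$ separately, we find
\[
\phi\Big(\frac{|A(\xi)-M\xi|}\lambda\Big)\le\frac NL\psi\Big(\frac{|\xi|}\lambda\Big)+NL^q\psi\Big(\frac{|\xi|}{L\lambda}\Big).
\]
The function $u_j/\lambda$ solves \eqref{linear} with $\ba=M$ and datum $(\F_j+M\nabla u_j-A(\nabla u_j))/\lambda$. Apply Lemmas \ref{T-lemma}(i) and \ref{local-lin}, let $j\to\infty$, and use \eqref{low}. For good $\lambda$ we get
\[
\Psi(\lambda)\le N_1L^{-1}\Psi(\lambda)+N_1L^q\Psi(L\lambda)+N_1\lambda^{-2},\qquad N_1=N_1(n,K,\alpha,r).
\]
Fix $L\ge4N_1$ with $L^{(r-q)/2}\ge2N_1$. By the first statement in \eqref{Psi}, every sufficiently large good $\lambda$ satisfies
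\begin{equation}\label{good}
\Psi(\lambda)\le L^{(r+q)/2}\Psi(L\lambda).
\end{equation}

If $L^i$ is not good, then $\beta_A>L^{-3}$ on $[L^{i+1},L^{i+2}]$, because $t\beta_A(t)$ is nondecreasing. Choose $\theta=(r-q)/(16L^3)$. For large $J$, at most $J(r-q)/8$ of any $J$ consecutive powers of $L$ then fail to be good. Use \eqref{good} at the good powers and \eqref{Psi} at the others. For a large fixed $i$,
\[
\Psi(L^i)\le L^{J(r+q)/2+J(r-q)/4}\Psi(L^{i+J})\le L^{-J(r-q)/4}\int t^r\,d\pi\longrightarrow0
\]
as $J\to\infty$. This contradicts $\Psi(L^i)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
In case (A), we can write $\A_j(x,\nabla u_j)=\ba_j(x)\nabla u_j$ with $\ba_j(x)\xi$ satisfying \eqref{ellip}. Indeed, with $\xi=\nabla u_j(x)$ and $\sigma=\A_j(x,\xi)$, take
\[
\ba_j=(I+\mathbf k)(I-\mathbf k)^{-1},\qquad \mathbf k=\frac{(\sigma-\xi)\otimes(\sigma+\xi)}{|\sigma+\xi|^2},
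\]
and set $\mathbf k=0$ where $\xi=0$ and outside $H_4$. Fix $q\in(p_0,r)$ and $\gamma=sD$. Lemmas \ref{T-lemma}(ii) and \ref{local-lin}, applied to $u_j/\Lambda$, give $\int\phi_{q,s}(t/\Lambda)\,d\pi\le N\Lambda^{-s}$. This proves the assertion. Multiplying by $\Lambda^s$ and letting $\Lambda\to\infty$, we also get $\int t^s\,d\pi\le N$.

In case (B), use this last bound with some exponent in $(2,p_0')$. In case (C), use Lemma \ref{moment}. In both cases $\int t^2\,d\pi\le N$, so $\lambda\int_{\{t\ge\lambda/2\}}t\,d\pi\to0$ as $\lambda\to\infty$.

After subtracting constants, $u_j$ converges weakly to some $v$ in $W^1_{r,\mathrm{loc}}(H_4)$. Apply Lemma \ref{strong} with $\mathbb B=\mu A$ on interior balls and let $\lambda\to\infty$. Together with the $L_r$ bound, this gives $\nabla u_j\to\nabla v$ in $L_1(H_4,\mu)$. Thus $v$ solves the homogeneous equation and $\int_{H_3}|\nabla v|^2\le N$.

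By \cite[Lemma 3.3]{DPS}, finite energy solutions of the homogeneous equation with a field independent of $x$ satisfy
\[
\|\nabla v\|_{L_\infty(H_1)}\le N(n,K,\alpha)\Big(\fint_{H_2}|\nabla v|^2\Big)^{1/2}.
\]
For $H=\R^n$ this is classical. Hence the limit in the proposition is at most $3$, and it vanishes for $\Lambda\ge N$.
\end{proof}

\section{Global \texorpdfstring{$L_p$}{Lp} regularity estimates}\label{sec-global}

This section proves Theorems \ref{main} and \ref{sparse}. We assume that $(\Omega,\mu)$ is $(\delta,R_0)$-flat, and that $r$ and $s$ are as in one of the cases of Proposition \ref{model}. In cases (B) and (C), the field may now depend on $x$, and we assume \eqref{BMO}. In case (C) we also assume $\cN_\ell(\A)\le\theta$. These hypotheses are preserved when $(u,\F,\A(x,\xi))$ is replaced by $(u/\lambda,\F/\lambda,\A(x,\lambda\xi)/\lambda)$. We write $g=|\nabla u|$ for a weak solution $u$, and omit the center $x_0\in\overline\Omega$ of the sets $\Omega_\rho(x_0)$.

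\subsection{Local estimates}

\begin{lemma}\label{approx}
There is $N_1=N_1(n,K,\alpha,r,s)$ with the following property. For every $\Lambda\ge1$ there is $\delta_1=\delta_1(n,K,\alpha,r,s,\ell,\Lambda)>0$ such that, if $\delta\le\delta_1$, $\rho\le\delta_1R_0$, and $\fint_{\Omega_{4\rho}}g^r\le\lambda^r$, then
\[
\fint_{\Omega_\rho}(g-\Lambda\lambda)_+\le N_1\Lambda^{1-s}\lambda+\delta_1^{-1}\Big(\fint_{\Omega_{4\rho}}|\F|^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $N_1$ be $N_0+1$ times a bound for $\mu(\Omega_{4\rho})/\mu(\Omega_\rho)$. Suppose the assertion fails for some $\Lambda$ and every $\delta_1=1/j$. Rescale so that $x_0=0$ and $\rho=\lambda=1$. We obtain $(1/j,j)$-flat pairs $(\Omega^j,\mu_j)$ with $\mu_j(\Omega^j_4)=1$, and solutions $u_j$ with $\|g_j\|_r\le1$ and $\|\F_j\|_r\to0$ on $\Omega^j_4$, such that
\begin{equation}\label{contra}
\int_{\Omega_1^j}(g_j-\Lambda)_+\,d\mu_j\ge(N_0+1)\Lambda^{1-s}.
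\end{equation}

We pass to subsequences without comment. If the distance from $0$ to $\partial\Omega^j$ tends to infinity, then $\mu_j$ tends to a constant on $B_4$. Otherwise, flatness at a nearest boundary point and at scale $\sqrt j$ shows that $\Omega^j$ tends to a half space. In either case there is a model $(H,\mu)$ with $\mu_j\to\mu$ locally uniformly in $H_4$. By Lemma \ref{measure}, the convergence also holds in $L_1(B_4,dx)$ when the weights are extended by zero.

Put $\sigma_j=\A_j(x,\nabla u_j)-\F_j$. After subtracting constants, $u_j\rightharpoonup v$ in $W^1_{r,\mathrm{loc}}(H_4)$ and $\sigma_j\rightharpoonup\sigma$ in $L_{r,\mathrm{loc}}(H_4)$, with $\nabla v,\sigma\in L_r(H_4,\mu)^n$. By H\"older's inequality, sets of small $\mu_j$ measure contribute uniformly little to the weak formulation. Hence $\int\wei{\sigma,\nabla\varphi}\,d\mu=0$ for all $\varphi\in C_0^\infty(B_4)$.

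We now transplant the sequence to $H_4$. For $\chi\in C_0^\infty(H_4)$ with $0\le\chi\le1$, let
\[
\tilde u_j=v+\chi(u_j-v),\qquad \tilde\sigma_j=\sigma+\chi(\mu_j\sigma_j/\mu-\sigma).
\]
For large $j$, every $\varphi\in C_0^\infty(B_4)$, and every constant $c$,
\[
\int\wei{\tilde\sigma_j,\nabla\varphi}\,d\mu=-\int(\varphi-c)\wei{\nabla\chi,\mu_j\sigma_j-\mu\sigma}\,dx .
\]
For fixed $\chi$, Rellich's theorem bounds the right side by $o(1)\|\nabla\varphi\|_{L_{r'}(H_4,\mu)}$. By the Hahn--Banach theorem it equals $\int\wei{G_j,\nabla\varphi}\,d\mu$, where $G_j\to0$ in $L_r$. Also, $(u_j-v)\nabla\chi\to0$ in $L_r$.

A diagonal choice gives cutoffs $\chi_j$, equal to one on compact sets $Q_j$ exhausting $H_4$, for which both limits persist and $\mu_j/\mu\to1$ uniformly on $\operatorname{supp}\chi_j$. Then $\|\nabla\tilde u_j\|_r\le3$ for large $j$.

In case (A), let $\tilde\A_j=\A_j$ on $Q_j$ and $\tilde\A_j(x,\xi)=\xi$ elsewhere. In cases (B) and (C), let $\tilde\A_j=A$ be a locally uniform limit of the averages of $\A_j$ over $\Omega^j_4$. Condition \eqref{ellip} and the bound $\cN_\ell\le\theta$ are closed and convex, so they pass to $A$.

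The function $\tilde u_j$ is a weak solution in $H_4$ with field $\tilde\A_j$ and datum $\tilde\A_j(x,\nabla\tilde u_j)-\tilde\sigma_j+G_j$. This datum is bounded in $L_r$ and tends to zero in measure; in cases (B) and (C) we use \eqref{BMO} here. It therefore tends to zero in $L_q$ for $q<r$. Finally, $\nabla\tilde u_j=\nabla u_j$ a.e.\ on $Q_j$, and the complement of $Q_j$ has vanishing measure for both weights. Proposition \ref{model} now contradicts \eqref{contra}.
\end{proof}

\begin{lemma}\label{level}
Let $r<q\le p<s$, $\phi=\phi_{q,p}$, and $\epsilon>0$. There are $\delta$ and $N$, depending only on $\epsilon,n,K,\alpha,\ell$ and the exponents, such that if $g,\F\in L_q$ and $\rho\le\delta R_0$, then
\[
\fint_{\Omega_\rho}\phi(g)\le\epsilon\fint_{\Omega_{11\rho}}\phi(g)+N\fint_{\Omega_{11\rho}}\phi(|\F|)+N\phi\Big(\Big(\fint_{\Omega_{11\rho}}g^r\Big)^{1/r}\Big).
\]
\end{lemma}

\begin{proof}
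Scale so that $\rho=1$ and $\mu(\Omega_{11})=1$. Put $\cM_rf=\cM(|f|^r1_{\Omega_{11}})^{1/r}$. Since $\phi(t)/t^q$ is nondecreasing and $q>r$, \eqref{weak} gives
\begin{equation}\label{orlicz}
\int\phi(\cM_rf)\le N\int_{\Omega_{11}}\phi(|f|).
\end{equation}
Let $\lambda_0=N(\int_{\Omega_{11}}g^r)^{1/r}$, with $N$ so large that $\fint_{\Omega_t(x)}g^r\le\lambda_0^r$ for $x\in\Omega_1$ and $1/2\le t\le10$.

Fix $\lambda>\lambda_0$. For a.e.\ $x\in\Omega_1$ with $g(x)>\lambda$, there is a largest $t_x\le10$ such that $\fint_{\Omega_{t_x}(x)}g^r\ge\lambda^r$, and $t_x<1/2$. By Vitali's lemma we can select disjoint balls $B_{t_i}(x_i)$ from these whose fivefold dilates cover all such points. Each $\Omega_{t_i}(x_i)$ lies in $\{\cM_rg\ge\lambda\}$. Apply Lemma \ref{approx} on $\Omega_{5t_i}(x_i)$ and sum:
\[
\int_{\Omega_1}(g-\Lambda\lambda)_+\le N\int_{\{\cM_rg\ge\lambda\}}\big(\Lambda^{1-s}\cM_rg+\delta_1^{-1}\cM_r\F\big).
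\]
Multiply by $\phi(\lambda)/\lambda^2$ and integrate over $\lambda>\lambda_0$. On the left, keep only $g/(4\Lambda)<\lambda<g/(2\Lambda)$. On the right, use $\int_0^t\phi(\lambda)\lambda^{-2}\,d\lambda\le N\phi(t)/t$. We obtain
\[
\Lambda^{1-p}\int_{\Omega_1\cap\{g>4\Lambda\lambda_0\}}\phi(g)\le N\int\big(\Lambda^{1-s}\cM_rg+\delta_1^{-1}\cM_r\F\big)\frac{\phi(\cM_rg)}{\cM_rg}.
\]
Since $\phi(t)/t$ is increasing, $a\phi(b)/b\le\eta\phi(b)+N_\eta\phi(a)$ for every $\eta>0$. Take $\eta=\delta_1\Lambda^{1-s}$ and use \eqref{orlicz}. The coefficient of $\int_{\Omega_{11}}\phi(g)$ becomes $N\Lambda^{p-s}$, with $N$ independent of $\Lambda$. Choosing $\Lambda$ large completes the proof.
\end{proof}

\subsection{Global estimates}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sparse}]
After decreasing $q$, we may assume that $q<\min\{p,2\}$. Choose $r\in(1,q)$, with $r>p_0$ for Theorem \ref{main}, and choose $s>s_1>\max\{p,2\}$. For Theorem \ref{main} we use case (A), with $s<p_0'$, if $p<p_0'$, and case (B) otherwise. For Theorem \ref{sparse} we use case (C).

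\smallskip\noindent\emph{The estimate.} Apply Lemma \ref{level} to $u/\lambda$ with $\rho=\delta R_0$ and a small $\epsilon=\epsilon(n,\alpha)$, and integrate over the center $x_0\in\Omega$. For $\phi=\phi_{q,p}$ and for $\phi=\phi_{q,s_1}$, this gives
\begin{equation}\label{global}
\int_\Omega\phi(g/\lambda)\le N\int_\Omega\phi(|\F|/\lambda)+N\phi(\|g\|_r/\lambda)\qquad\forall\,\lambda>0.
\end{equation}
Take $\phi=\phi_{q,p}$, multiply by $\lambda^p$, and let $\lambda\to\infty$. We get $\|g\|_p\le N\|\F\|_p+N\|g\|_r$.

To remove the last term, normalize $\|g\|_r=1$. For large $\lambda$, take $u_\lambda$ and $Z$ from Lemma \ref{poincare}(iii). By \eqref{global} with $\phi=\phi_{q,s_1}$,
\[
\int_Z(\lambda+g)^r\le N\lambda^r\int_\Omega\phi(g/\lambda)\le N\lambda^{r-s_1}+N\lambda^{r-q}\|\F\|_q^q .
\]
Testing \eqref{main-eqn} with $u_\lambda$ gives
\[
\int_{\Omega\setminus Z}g^2\le N\lambda\int_Zg+N\lambda\|\F\|_1\le N\lambda^{2-s_1}+N\lambda^{2-q}\|\F\|_q^q+N\lambda\|\F\|_q .
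\]
Since $s_1>2$, we can fix $\lambda$ so large that these bounds contradict $\|g\|_r=1$ unless $\|\F\|_q\ge1/N$. Thus $\|g\|_r\le N\|\F\|_q$. With Lemma \ref{poincare}(iii), this proves \eqref{main-est}.

\smallskip\noindent\emph{Existence and uniqueness in Theorem \ref{main}.} For $\F\in L_2$, the Minty--Browder theorem gives a solution in $W^1_2(\Omega,\mu)$, unique up to a constant. This settles $p\ge2$, and it gives existence for $p\ge2$ in Theorem \ref{sparse} as well.

The difference of two solutions $u_1,u_2$ solves \eqref{main-eqn} with datum $\F_1-\F_2$ and field $\A(x,\nabla u_2+\xi)-\A(x,\nabla u_2)$, which satisfies \eqref{ellip}. Case (A) therefore gives the Lipschitz dependence on $\F$ for $p<p_0'$. Existence and uniqueness for $p<2$ follow by density.

\smallskip\noindent\emph{Existence in Theorem \ref{sparse} for $p<2$.} Let $u_j$ be the finite energy solution with mean zero and datum $\F1_{\{|\F|\le j\}}$. By \eqref{main-est}, a subsequence converges weakly in $W^1_p(\Omega,\mu)$ to some $u$. Let $\phi=\phi_{q,s_1}$. We may assume that $|\nabla u_j-\nabla u|$, $g_j^r$, and $\phi(g_j/\lambda)$ for $\lambda\in\mathbb N$ converge weakly in $L_1$ to functions $h$, $\bar g$, and $\Phi_\lambda$.

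In Lemma \ref{level}, let $j\to\infty$ and then shrink the ball to a Lebesgue point. For a.e.\ $x$ we get $\Phi_\lambda(x)\le C(x)\lambda^{-s_1}$ for all $\lambda\in\mathbb N$. Next apply Lemma \ref{strong} with $\mathbb B=\mu\A/\mu(x)$ on balls shrinking to $x$. In the limit $\tau\le N\lambda\Phi_\lambda(x)$, so
\[
h(x)\le C(x)\big(\lambda^{1-s_1}+\lambda^{1-s_1/2}\big).
\]
Letting $\lambda\to\infty$ gives $h=0$. Hence $\nabla u_j\to\nabla u$ in $L_1$, and $u$ is a weak solution.
\end{proof}

\section{Optimality of the range of exponents}\label{sec-opt}

We prove Theorems \ref{sharp} and \ref{iff} using laminates \cite{MS} and the staircase idea of Faraco \cite{Far}; compare \cite{AFS,Jo,SV}. Call $(\xi,\sigma)\in\R^n\times\R^n$ a \emph{null vector} if $\xi\cdot\sigma=0$. Let $\Lam(X)$, $X\in\R^{2n}$, be the smallest family of sets of probability measures such that $\delta_X\in\Lam(X)$ and
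\[
t\nu_1+(1-t)\nu_2\in\Lam(tX_1+(1-t)X_2)
\]
whenever $\nu_i\in\Lam(X_i)$, $0\le t\le1$, and $X_1-X_2$ is null.

\begin{lemma}\label{laminate}
Suppose that \eqref{CZ} holds with constant $N_p$ for all solutions $u\in C_0^\infty(\Omega)$ with bounded $\F$. Then for all $x_0$ outside a null set independent of $p$, the field $A=\A(x_0,\cdot)$ satisfies
\begin{equation}\label{lam-ineq}
\int|\xi|^p\,d\nu\le N_p^p\int|\sigma-A(\xi)|^p\,d\nu\qquad\forall\,\sigma_0\in\R^n,\ \nu\in\Lam(0,\sigma_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0$ be a Lebesgue point of $\A(\cdot,\xi)$ for all rational $\xi$, and let $Q$ be the unit cube. Let $\varphi\in C_0^\infty(Q)$ and $\tau\in C_0^\infty(Q)^n$ with $\dv\tau=0$. Then
\[
u(x)=\rho\,\varphi\Big(\frac{x-x_0}\rho\Big),\qquad
\F(x)=\A(x,\nabla u)-\frac{\mu(x_0)}{\mu(x)}\,\tau\Big(\frac{x-x_0}\rho\Big)
\]
solve \eqref{main-eqn}. Letting $\rho\to0$ in \eqref{CZ} gives $\|\nabla\varphi\|_{L_p(Q)}\le N_p\|\tau-A(\nabla\varphi)\|_{L_p(Q)}$.

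Every $\nu\in\Lam(0)$ is a weak limit of the distributions of uniformly bounded pairs $(\nabla\varphi,\tau)$ of this kind. We recall the construction. For a null vector $(\xi,\sigma)$, choose a unit vector $w$ with $\xi=cw$ and $\sigma\cdot w=0$. With a cutoff $\chi$ and a smooth periodic function $h$, put
\[
\psi=\epsilon\chi\,h(x\cdot w/\epsilon),\qquad \varphi=c\psi,\qquad \tau=(w\cdot\nabla\psi)\sigma-(\sigma\cdot\nabla\psi)w .
\]
Then $\dv\tau=0$ and $(\nabla\varphi,\tau)=\chi h'(x\cdot w/\epsilon)(\xi,\sigma)+O(\epsilon)$. Taking $h$ close to a sawtooth realizes one splitting. Further splittings are made on small cubes where the pair is nearly constant.

This proves \eqref{lam-ineq} for $\sigma_0=0$. In general, apply that case to $t\nu+(1-t)\delta_{(0,-t\sigma_0/(1-t))}$, divide by $t$, and let $t\to0$. The extra term is $O(t^{p-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
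Put $\bar p=2K/(K+1)$, and write $[a,b]$ for the point $(ae_1,be_1)$. Changing only $a$ or only $b$ is a null direction. The points $[s/K,s]$ and $[-s,-s/K]$, $s>0$, lie on the graph of $\A$.

Split $[0,1]$ into $[1/K,1]$ and $[-1,1]$. Given $[-s,s]$ and $s'=(1+\epsilon)s$, split it into $[-s,-s/K]$ and $[-s,s']$. Then split $[-s,s']$ into $[s'/K,s']$ and $[-s',s']$. The fraction of the mass reaching $[-s',s']$ is
\[
\frac{1+1/K}{1+1/K+\epsilon}\Big(1-\frac{\epsilon}{(1+\epsilon)(1+1/K)}\Big)=1-\bar p\,\epsilon+O(\epsilon^2).
\]
Continue until $s=T$, and let $\epsilon\to0$ with $T$ fixed. The only mass off the graph is $T^{-\bar p}/(K+1)$, located at $[-T,T]$. The mass left on the graph at stage $s$ has density $\bar p\,s^{-\bar p-1}/(K+1)$, and there $|\xi|\ge s/K$. If \eqref{lam-ineq} held, we would have
\[
\int_1^Ts^{p-\bar p-1}\,ds\le NT^{p-\bar p}\qquad\forall\,T>1 .
\]
This is false for $p\le\bar p$.
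\end{proof}

For Theorem \ref{iff}, the staircase must be built from a nonlinearity that changes with the scale. The next lemma provides a step that is stable under perturbation.

Let $\mathcal A$ be the set of fields independent of $x$ that satisfy \eqref{ellip}. It is compact and metrizable under locally uniform convergence. We call $W:\R^{2n}\to[0,\infty)$ \emph{adapted to} $A\in\mathcal A$ if it is convex along null directions and vanishes on the graph of $A$. Given $A$, $W$, and a set $Y\subset\R^n$, let $\mathsf P(\rho,c)$ be the following statement:
\begin{center}
for each $|\xi|\le\rho$ there is $y\in Y$ with $W(\xi,A(\xi)+sy)\le cs$ for $0\le s\le\rho$.
\end{center}

\begin{lemma}\label{step}
Let $A_\infty\in\mathcal A$ be nonlinear. There are an open neighborhood $\cU$ of $A_\infty$, numbers $\epsilon_0,\gamma_0\in(0,1)$ and $R>1$, a unit vector $e$, and a set $Y$ with $e\in Y\subset\{y:y\cdot e=1\}$, with the following property. For every $A\in\cU$, every $W$ adapted to $A$, and every $c>0$,
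\[
\mathsf P(R,c)\quad\text{implies}\quad\mathsf P(\epsilon_0,(1-\gamma_0)c).
\]
\end{lemma}

\begin{proof}
For a base point $\xi_0$ and a pair $z=(\xi,\eta)$, put
\[
\xi_1=\xi_0-\xi,\qquad \xi_2=\xi_0+\xi+\eta,\qquad \xi_3=\xi_0+\xi-\eta,\qquad
b_A(\xi_0,z)=\sum_{i=1}^3\omega_iA(\xi_i)-A(\xi_0),
\]
where $(\omega_1,\omega_2,\omega_3)=(\frac12,\frac14,\frac14)$. If $b_{A_\infty}(0,\cdot)$ vanished identically, $A_\infty$ would be odd and midpoint affine, hence linear. Its values therefore span a subspace $E\ne\{0\}$.

The pairs with $\xi,\eta\notin E^\perp$ are dense. We can thus choose finitely many such pairs $z^l=(\xi^l,\eta^l)$ for which the vectors $b_{A_\infty}(0,z^l)$ form a basis of $E$. A generic convex combination $b=\sum_lc_l\,b_{A_\infty}(0,z^l)$ is then orthogonal to none of the $\xi^l,\eta^l$. Let $e=b/|b|$. Let $Y$ be a closed disc centered at $e$ in $\{y\cdot e=1\}$, so small that no $\xi^l\cdot y$ or $\eta^l\cdot y$ vanishes on $Y$. By continuity, there are $\cU$ and $\epsilon_0<\min\{1,|b|/2\}$ such that
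\begin{equation}\label{drift}
\sum_lc_l\,b_A(\xi_0,z^l)=s'y'\quad\text{with }y'\in Y,\ s'\ge|b|/2,
\end{equation}
whenever $A\in\cU$ and $|\xi_0|\le\epsilon_0$.

Fix such $A$ and $\xi_0$, and one pair $z^l=(\xi,\eta)$. We claim that for any $y_1,y_2,y_3\in Y$ there are $s_i\in[0,R]$ for which $\sigma_i=A(\xi_i)+s_iy_i$ satisfy
\begin{equation}\label{compat}
\eta\cdot(\sigma_2-\sigma_3)=0,\qquad \xi\cdot(\sigma_2+\sigma_3-2\sigma_1)=0,
\end{equation}
with $R$ independent of $A,\xi_0,y_i$. Indeed, define $s_2,s_3$ by $\eta\cdot\sigma_2=\eta\cdot\sigma_3=T\,\eta\cdot e$, where $T$ is a large constant. Both are positive and comparable to $T$, because $\eta\cdot y$ has one sign on $Y$. The second equation then gives
\[
s_1=\frac{\xi\cdot(s_2y_2+s_3y_3)}{2\,\xi\cdot y_1}+O(1),
\]
which is also positive and comparable to $T$. This proves the claim. We enlarge $R$ so that all $|\xi_i|\le R$.

Now assume $\mathsf P(R,c)$, and let $y_i$ be the vectors it provides at $\xi_i$. By \eqref{compat}, we can combine $(\xi_2,\sigma_2)$ with $(\xi_3,\sigma_3)$, and their midpoint with $(\xi_1,\sigma_1)$, along null directions. Hence
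\[
W\Big(\xi_0,\sum_i\omega_i\sigma_i\Big)\le c\sum_i\omega_is_i .
\]
Average over $l$ with the weights $c_l$, using convexity of $W$ in $\sigma$. By \eqref{drift} and convexity of $Y$, there are $\bar s\in[0,R]$ and $y\in Y$ such that
\[
W\big(\xi_0,A(\xi_0)+(\bar s+s')y\big)\le c\bar s\le(1-\gamma_0)c\,(\bar s+s'),\qquad 1-\gamma_0=\frac R{R+|b|/2}.
\]
Finally, $\bar s+s'\ge\epsilon_0$, and $s\mapsto W(\xi_0,A(\xi_0)+sy)$ is convex and vanishes at $0$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{sparse} shows that (b) implies (a). Suppose that (a) holds and (b) fails. Then there are $\theta_0>0$, fields $A_j=\A(x_j,\cdot)$ satisfying \eqref{lam-ineq} for every $p$, and intervals $I_j$ of length $\ell_j\to\infty$, such that
\[
\frac1{\ell_j}\int_{I_j}\beta_{A_j}(e^\tau)\,d\tau\ge\theta_0 .
\]
Write $A^t(\xi)=A(t\xi)/t$. Let $\Pi_j$ be the distribution of $A_j^{e^\tau}$ in $\mathcal A$ when $\tau$ is uniform on $I_j$. A subsequence converges weakly to a probability measure $\Pi$ with $\int\beta_A(1)\,d\Pi(A)\ge\theta_0$. The support of $\Pi$ thus contains a nonlinear field $A_\infty$.

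Apply Lemma \ref{step} to $A_\infty$, and put $L=R/\epsilon_0$. For large $j$ we have $\Pi_j(\cU)\ge\Pi(\cU)/2>0$. We can therefore choose $t_1<\dots<t_J$ with
\[
\log t_i\in I_j,\qquad A_j^{t_i}\in\cU,\qquad t_{i+1}\ge Lt_i,\qquad J\ge c_0\ell_j ,
\]
where $c_0>0$ is independent of $j$ and $p$. Define
\[
W(X)=\inf_{\nu\in\Lam(X)}\int|\sigma-A_j(\xi)|^p\,d\nu .
\]
This function is adapted to $A_j$, and $W(\xi,\sigma)\le|\sigma-A_j(\xi)|^p$. By \eqref{lam-ineq} and Jensen's inequality,
\begin{equation}\label{lower}
W(0,\sigma_0)\ge(1+KN_p)^{-p}|\sigma_0|^p .
\end{equation}

The upper bound gives $\mathsf P(Rt_J,(Rt_J)^{p-1})$, with $y=e$. Apply Lemma \ref{step} to $W(t_i\,\cdot)/t_i$ for $i=J,\dots,1$, noting that $\epsilon_0t_{i+1}\ge Rt_i$. We arrive at $\mathsf P(\epsilon_0t_1,(1-\gamma_0)^J(Rt_J)^{p-1})$. Take $\xi=0$ and $s=\epsilon_0t_1$ in this statement, and compare with \eqref{lower}. Since $|y|\ge1$ on $Y$,
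\[
(1+KN_p)^{-p}\le(1-\gamma_0)^J(Lt_J/t_1)^{p-1}\le L^{p-1}e^{(p-1-\gamma_0c_0)\ell_j}.
\]
For $1<p<1+\gamma_0c_0$, the right side tends to zero as $j\to\infty$, a contradiction.

The last assertion of the theorem holds because $\beta_A$ is constant when $A$ is positively homogeneous of degree one.
\end{proof}

\begin{remark}\label{additive}
\upshape
Let $\Omega$ be as in Theorem \ref{iff}, and let $\A=A$ be independent of $x$. Then
\[
\|\nabla u\|_p\le N_p(1+\|\F\|_p)
\]
holds for every $p\in(1,\infty)$ if and only if (b) holds with the supremum in $\cN_\ell$ restricted to $s\ge0$. If $A(t\xi)/t$ has a limit as $t\to\infty$, this condition says that the limit is linear, in agreement with \cite{SV}.

For sufficiency, mollify $A$ at unit scale and subtract the value at $0$. The resulting $\tilde A\in\mathcal A$ satisfies $|\tilde A-A|\le2K$ and $\beta_{\tilde A}(t)\le\min\{Nt,\beta_A(t)+2K/t\}$. Thus Theorem \ref{iff} applies to $\tilde A$, and the bounded difference can be added to $\F$.

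For necessity, tile a fixed cube in $\Omega$ with small copies of the construction in Lemma \ref{laminate}. For $\nu\in\Lam(0)$, this gives \eqref{lam-ineq} with a larger constant and an additive constant. Using a fixed small $t$ in the last step of that lemma, we recover \eqref{lower}, with a smaller constant, for all large $|\sigma_0|$. Since now $t_i\ge L^{i-1}$, the preceding proof applies after discarding a bounded number of the scales $t_i$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beurling} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi, Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

\bibitem{AIS} K. Astala, T. Iwaniec, and E. Saksman, \emph{Beltrami operators in the plane}, Duke Math. J. 107 (2001), 27--56.

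\bibitem{BM} A. Baernstein II and S. Montgomery-Smith, \emph{Some conjectures about integral means of $\partial f$ and $\bar\partial f$}, in Complex Analysis and Differential Equations (Uppsala, 1997), 1999, 92--109.

\bibitem{BrS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{BSdec} \emph{The Br\'ezis--Strauss decomposition and its applications}, preprint, arXiv:2612.06870.

\bibitem{BDS} M. Bul\'i\v cek, L. Diening, and S. Schwarzacher, \emph{Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems}, Anal. PDE 9 (2016), 1115--1151.

\bibitem{Burk} D. L. Burkholder, \emph{Explorations in martingale theory and its applications}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{BW} S.-S. Byun and L. Wang, \emph{The conormal derivative problem for elliptic equations with BMO coefficients on Reifenberg flat domains}, Proc. London Math. Soc. 90 (2005), 245--272.

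\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CMP} D. Cao, T. Mengesha, and T. Phan, \emph{Weighted-$W^{1,p}$ estimates for weak solutions of degenerate and singular elliptic equations}, arXiv:1612.05583.

\bibitem{DP} H. Dong and T. Phan, \emph{On parabolic and elliptic equations with singular or degenerate coefficients}, Indiana Univ. Math. J. 72 (2023), 1461--1502.

\bibitem{DPS} H. Dong, T. Phan, and Y. Sire, \emph{Sobolev estimates for singular-degenerate quasilinear equations beyond the $A_2$ class}, arXiv:2305.07634.

\bibitem{Far} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\bibitem{Haj} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

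\bibitem{IS94} T. Iwaniec and C. Sbordone, \emph{Weak minima of variational integrals}, J. Reine Angew. Math. 454 (1994), 143--161.

\bibitem{IS01} T. Iwaniec and C. Sbordone, \emph{Quasiharmonic fields}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 519--572.

\bibitem{Jo} C. J. P. Johansson, \emph{Wild solutions to scalar Euler--Lagrange equations}, Trans. Amer. Math. Soc. 377 (2024), no. 7; arXiv:2303.07298.

\bibitem{Lewis} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. 157 (2003), 715--742.

\bibitem{SV} A. Schikorra and A. Vincent, \emph{Calder\'on--Zygmund estimates and their failure for PDE with linear growth}, arXiv:2611.15636.

\end{thebibliography}
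\end{document}
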